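\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Morse index estimates\\ for blow-up solutions of the Gel'fand problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gladiali, Grossi, Ohtsuka and Suzuki estimated the Morse index of a multiple blow-up solution of the planar Gel'fand problem by that of the point vortex Hamiltonian. We give a short proof of their theorem, including the degenerate case. In a suitable holomorphic coordinate each peak is exactly the standard bubble, so separation of variables reduces the index to a $2m\times2m$ Gram matrix. The same argument gives their asymptotic formulas for the eigenvalues.
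\end{abstract}

\section{Introduction}\label{s1}

This note concerns the Gel'fand problem
\begin{equation}\label{gelfand}
-\Delta u=\lambda e^u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
on a smooth bounded domain $\Omega\subset\R^2$, for small $\lambda>0$. Write the Dirichlet Green function of $\Omega$ as
\[
G(x,y)=-\frac1{2\pi}\log|x-y|+K(x,y).
\]
Let $u_n$ solve \eqref{gelfand} with $\lambda=\lambda_n\to0$. Nagasaki and Suzuki \cite{NS} showed that, along a subsequence, $\lambda_n\int_\Omega e^{u_n}\to8\pi m$ with $m\in\{0,1,\dots,\infty\}$, and that for $0<m<\infty$ there are distinct points $\kappa_1,\dots,\kappa_m\in\Omega$ with
\begin{equation}\label{blowup}
u_n\to8\pi\sum_{j=1}^mG(\cdot,\kappa_j)\quad\text{in }C^2_{\rm loc}\big(\overline\Omega\setminus\{\kappa_1,\dots,\kappa_m\}\big).
\end{equation}
In this situation $u_n$ is said to \emph{blow up at} $\kappa_1,\dots,\kappa_m$. These points form a critical point of the Hamiltonian
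\[
H^m(x_1,\dots,x_m)=\frac12\sum_jK(x_j,x_j)+\frac12\sum_{i\ne j}G(x_i,x_j),
\]
and we put $M=\Hess H^m(\kappa_1,\dots,\kappa_m)$.

Let $W_n=\lambda_ne^{u_n}$, and let $\mu_n^1<\mu_n^2\le\mu_n^3\le\cdots$ be the eigenvalues of
\begin{equation}\label{eigen}
-\Delta v=\mu W_nv\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega.
\end{equation}
The Morse index $\ind(u_n)$ counts those with $\mu_n^k<1$, and the augmented index $\ind^*(u_n)$ those with $\mu_n^k\le1$. For a symmetric matrix $A$, the numbers of negative and of non-positive eigenvalues are $\ind(A)$ and $\ind^*(A)$. Our aim is a short proof of the main theorem of Gladiali, Grossi, Ohtsuka and Suzuki \cite{GGOS}, whose case $m=1$ was treated in \cite{GG}.

\begin{theorem}[{\cite[Theorem 1.1]{GGOS}}]\label{t1}
If $u_n$ blows up at $\kappa_1,\dots,\kappa_m$, then for all large $n$
\[
m+\ind(-M)\le\ind(u_n)\le\ind^*(u_n)\le m+\ind^*(-M).
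\]
In particular, if $M$ is invertible, then $u_n$ is non-degenerate and $\ind(u_n)=m+\ind(-M)$.
\end{theorem}

In \cite{GGOS} this is deduced from expansions of the eigenvalues. We do not need these, but we recover them with one additional computation. Put
\[
\gamma_j(x)=K(x,\kappa_j)+\sum_{i\ne j}G(x,\kappa_i),\qquad d_j=\frac18e^{4\pi\gamma_j(\kappa_j)},
\]
let $D=\diag[d_1,d_1,\dots,d_m,d_m]$, and let $\eta^1\le\dots\le\eta^{2m}$ be the eigenvalues of $DMD$.

\begin{theorem}[{\cite[Theorem 1.2]{GGOS}}]\label{t2}
Under the same assumption, as $n\to\infty$,
\begin{align}
\mu_n^k&=-\frac{1+o(1)}{2\log\lambda_n}&&(1\le k\le m),\label{low}\\
\mu_n^k&=1-48\pi\eta^{3m+1-k}\lambda_n+o(\lambda_n)&&(m<k\le3m),\label{mid}\\
\mu_n^k&>1&&(k>3m).\label{high}
\end{align}
\end{theorem}

The original proof rescales the eigenfunctions, identifies their limits, derives finer information from a bilinear Pohozaev identity, and locates the eigenvalues by two inductions. It relies on the classification of entire solutions \cite{CL}, on the uniform estimate of \cite{Li}, and on the blow-up rates and boundary integrals of \cite{GOS}, where the non-degeneracy statement was proved.

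The proof below starts from \eqref{blowup} alone and takes no limits of eigenfunctions. It has three steps. First, near each $\kappa_j$ the metric $W_n|dx|^2$ is exactly that of a spherical cap. Second, each cap contributes one negative direction, and the rest of the second variation is, up to $o(1)$, the Dirichlet integral minus $2m$ squares of linear functionals. Third, the Gram matrix of these functionals converges to the identity plus a positive multiple of $M$.

\begin{remark}
The ingredients are classical. The first step is Liouville's formula \cite{Lio}. We derive it through the holomorphic function $u_{zz}-\frac12u_z^2$ and its associated linear equation, a device of Nagasaki and Suzuki in this context; see \cite{NS,Su}. The Fourier analysis of the linearized equation at a bubble is in \cite{BP}, and \cite{DEM} obtains its solutions from Liouville's formula. Splitting an index with a Dirichlet-to-Neumann map is a standard method \cite{Fr,CJM}. The appearance of the Schwarzian derivative in second derivatives of Green functions goes back at least to \cite{BS}. What appears to be new is their combination, which makes the error analysis near the blow-up points unnecessary.
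\end{remark}

\begin{remark}
Formula \eqref{low} was refined in \cite{GGO}, where the value of $d_j$ is also established. Asymptotic analysis of eigenfunctions has since given analogous theorems for the sinh-Poisson \cite{Fre} and Lane--Emden \cite{ILY} equations. Another route to such index formulas is finite-dimensional reduction; see \cite{BLR} and, for mean field equations with a non-degenerate reduced functional, \cite{AHWZ}. Those methods apply to more equations than ours, which depends on the exact form of \eqref{gelfand}.
\end{remark}

Section \ref{s2} constructs the coordinate and computes the Gram matrix. Section \ref{s3} counts the eigenvalues below a given level, and Section \ref{s4} deduces the theorems. The power series computation in the appendix is needed only for Theorem \ref{t2}.

\section{Preliminaries}\label{s2}

\subsection{A coordinate in which the bubble is exact}

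We identify $\R^2$ with $\mathbb C$, so that $\Delta=4\partial_z\partial_{\bar z}$, and write $B_r=\{|w|<r\}$. Fix disjoint closed discs in $\Omega$ centred at the points $\kappa_j$. Let $x_{j,n}$ be a maximum point of $u_n$ on the $j$-th disc, and define $\delta_{j,n}>0$ by $\delta_{j,n}^2=8/W_n(x_{j,n})$. By \eqref{blowup}, $u_n(x_{j,n})\to\infty$ and $x_{j,n}\to\kappa_j$. In particular $\nabla u_n(x_{j,n})=0$ for large $n$.

\begin{proposition}\label{coordinate}
Fix a sufficiently small $r>0$. For large $n$ there are smooth neighbourhoods $\omega_{j,n}\Subset\Omega$ of the points $x_{j,n}$, with disjoint closures, and conformal bijections $w_{j,n}:\omega_{j,n}\to B_r$ with $|w_{j,n}'-1|\le\frac12$, such that
\begin{gather}
W_n=\frac{8\delta_{j,n}^2|w_{j,n}'|^2}{(\delta_{j,n}^2+|w_{j,n}|^2)^2}\quad\text{in }\omega_{j,n},\label{exact}\\
w_{j,n}(x_{j,n}+a)=a+c_{j,n}a^3+O(|a|^4),\qquad c_{j,n}\to4\pi\,\partial_z^2\gamma_j(\kappa_j).\label{taylor}
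\end{gather}
Moreover,
\begin{equation}\label{rate}
\delta_{j,n}^2=(8d_j^2+o(1))\lambda_n\to0.
\end{equation}
\end{proposition}

\begin{proof}
We omit $j$ and assume $\kappa_j=0$. Since $(u_n)_{z\bar z}=-W_n/4$, the function
\[
s_n=(u_n)_{zz}-\tfrac12(u_n)_z^2
\]
is holomorphic. By \eqref{blowup} it converges uniformly on the boundary of the fixed disc, hence on the whole disc, to a holomorphic function $s$. The limit of $u_n$ is $-4\log|z|+8\pi\gamma$, so for $z\ne0$
\[
s=8\pi\gamma_{zz}+16\pi\,\frac{\gamma_z}{z}-32\pi^2\gamma_z^2 .
\]
Here $\gamma_z$ is holomorphic and $s$ has no pole. Therefore $\gamma_z(0)=0$ and $s(0)=24\pi\gamma_{zz}(0)$.

Let $p_n,q_n$ be the holomorphic solutions of $y''=-\frac12s_ny$ on the disc with $p_n=q_n'=1$ and $p_n'=q_n=0$ at $x_n$. Then
\begin{equation}\label{liouville}
e^{-u_n/2}=\sqrt{\lambda_n/8}\,\big(\delta_n|p_n|^2+\delta_n^{-1}|q_n|^2\big).
\end{equation}
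Indeed, each side is a real solution $\phi$ of $\phi_{zz}=-\frac12s_n\phi$, and so it also solves $\phi_{\bar z\bar z}=-\frac12\bar s_n\phi$. Along any segment from $x_n$, these two equations give a linear system of ordinary differential equations for $(\phi,\phi_z,\phi_{\bar z},\phi_{z\bar z})$. For both sides the initial value is $\sqrt{\lambda_n/8}\,(\delta_n,0,0,\delta_n^{-1})$.

As the $s_n$ are uniformly bounded, we have, uniformly in $n$,
\begin{equation}\label{pq}
p_n(x_n+a)=1-\tfrac14s_n(x_n)a^2+O(|a|^3),\qquad q_n(x_n+a)=a+O(|a|^3).
\end{equation}
Put $w_n=q_n/p_n$. The Wronskian equals $1$, so $w_n'=p_n^{-2}$, and $|w_n'-1|\le\frac12$ on a fixed smaller disc about $0$. There $w_n$ is injective, and its image contains $\overline{B_r}$ for all small $r$, independently of $n$. Let $\omega_n$ be the preimage of $B_r$. Now \eqref{liouville} is \eqref{exact}, and \eqref{pq} gives \eqref{taylor} with $c_n=s_n(x_n)/6$.

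Finally, evaluate \eqref{liouville} at a small fixed $z\ne0$. The left side tends to $|z|^2e^{-4\pi\gamma(z)}$. The first term on the right is $e^{-u_n(x_n)/2}|p_n|^2\to0$. By \eqref{pq}, the upper and lower limits of $\delta_n^{-1}\sqrt{\lambda_n/8}$ are thus $e^{-4\pi\gamma(z)}(1+O(|z|^2))$. Letting $z\to0$ proves \eqref{rate}.
\end{proof}

By \eqref{rate}, $(\lambda_nW_n(x_{j,n}))^{-1/2}\to d_j$, which is how $d_j$ is defined in \cite{GGOS}. From now on $r$ is fixed, limits are taken as $n\to\infty$, and we drop $n$ from $W_n$, $x_{j,n}$, $\delta_{j,n}$, $w_{j,n}$, $c_{j,n}$ and $\omega_{j,n}$.

\subsection{The Hessian of $H^m$ and a Gram matrix}

Give $H_0^1(\Omega)$ the inner product $\langle v,v'\rangle=\int_\Omega\nabla v\cdot\nabla v'$, with norm $\|\cdot\|$, and put $\omega=\bigcup_j\omega_j$. Then $H_0^1(\Omega)=H_0^1(\omega)\oplus\cH$, where $\cH$ consists of the functions that are harmonic in $\omega$. Define
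\[
T:\cH\to\R^{2m},\qquad Th=\big(\nabla h(x_1),\dots,\nabla h(x_m)\big).
\]

\begin{proposition}\label{gram}
As $n\to\infty$, $\;TT^*\to\dfrac1{2\pi r^2}I+M$.
\end{proposition}

\begin{proof}
Let $G_\omega$ be the Green function of $\omega$, extended by zero, and put $N=G-G_\omega$. For $y\in\omega$ we have $N(\cdot,y)\in\cH$, and $-\Delta N(\cdot,y)$ is the harmonic measure on $\partial\omega$ with pole $y$. Hence $\langle h,N(\cdot,y)\rangle=h(y)$ for $h\in\cH$. Differentiating in $y$, we see that $T^*$ maps the standard basis to the functions $\partial_{y_\beta}N(\cdot,x_j)$. The $2\times2$ blocks of $TT^*$ are therefore $\nabla_x\nabla_yN(x_i,x_j)$.

For $i\ne j$ this block tends to $\nabla_x\nabla_yG(\kappa_i,\kappa_j)$, which is the $(i,j)$ block of $M$. For $x,y\in\omega_j$, the formula for the Green function of $B_r$ gives
\[
N(x,y)=K(x,y)+\frac1{2\pi}\log\left|\frac{w_j(x)-w_j(y)}{x-y}\right|-\frac1{2\pi}\log\left|r-\frac{w_j(x)\overline{w_j(y)}}r\right|.
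\]
Set $x=x_j+a$ and $y=x_j+b$. By \eqref{taylor}, the difference quotient is $1+c_j(a^2+ab+b^2)$ up to third order terms. So the part of the Taylor expansion of $N-K$ that is bilinear in $(a,b)$ is
\[
\frac{\re(c_jab)}{2\pi}+\frac{\re(a\bar b)}{2\pi r^2}\;\longrightarrow\;2\re\big(\partial_z^2\gamma_j(\kappa_j)\,ab\big)+\frac{\re(a\bar b)}{2\pi r^2}.
\]
Since $\gamma_j$ is harmonic, the limit is the bilinear form of $\Hess\gamma_j(\kappa_j)+(2\pi r^2)^{-1}I$. It remains to note that $\nabla_x\nabla_yK(\kappa_j,\kappa_j)+\Hess\gamma_j(\kappa_j)$ is the $(j,j)$ block of $M$. This follows by differentiating
\[
\nabla_{x_j}H^m=\nabla_xK(x_j,x_j)+\sum_{i\ne j}\nabla_xG(x_j,x_i)
\]
with respect to $x_j$.
\end{proof}

\section{Counting eigenvalues}\label{s3}

\subsection{Separation of variables}

For $\mu>0$ let $Q_\mu(v)=\int_\Omega(|\nabla v|^2-\mu Wv^2)$. On $\omega_j$ we use the coordinate $w_j=\rho e^{\ii\theta}$. The Dirichlet integral is conformally invariant, and by \eqref{exact} the equation $-\Delta v=\mu Wv$ becomes
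\begin{equation}\label{cap}
-\Delta v=\mu\,\frac{8\delta_j^2}{(\delta_j^2+\rho^2)^2}\,v\quad\text{in }B_r.
\end{equation}
Put $\xi=\rho^2/(\delta_j^2+\rho^2)$, so that $\rho\partial_\rho=2\xi(1-\xi)\partial_\xi$. For an integer $\ell\ge0$, the function $\rho^\ell F(\xi)e^{\pm\ii\ell\theta}$ solves \eqref{cap} for $\rho>0$ if and only if
\begin{equation}\label{ode}
\xi(1-\xi)F''+(\ell+1-2\xi)F'+2\mu F=0.
\end{equation}
The exponents of \eqref{ode} at $0$ are $0$ and $-\ell$. So this function is bounded only when $F$ is a multiple of the power series solution $F_\ell$ with $F_\ell(0)=1$.

The circle $\rho=r$ corresponds to $\xi_j=r^2/(\delta_j^2+r^2)$, and $\xi_j\to1$. Thus $\mu$ is a Dirichlet eigenvalue of \eqref{cap} exactly when $F_\ell(\xi_j)=0$ for some $\ell$. When it is not, we set
\[
\sigma_{j,\ell}=2\xi_j(1-\xi_j)\,\frac{F_\ell'(\xi_j)}{F_\ell(\xi_j)}.
\]

\subsection{Reduction to a matrix}

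For Theorem \ref{t1}, the next proposition is needed only with $\mu=1$ and $t_j=0$.

\begin{proposition}\label{count}
Let $t_1,\dots,t_m$ be constants with $1+2\pi r^2t_j>0$. Suppose that $\mu$, which may depend on $n$, has the following properties for each $j$:
\begin{enumerate}
\item[(i)] for large $n$, $\mu$ lies strictly between the first and second Dirichlet eigenvalues of \eqref{cap};
\item[(ii)] $\sigma_{j,1}\to-2/(1+2\pi r^2t_j)$ and $\sup_{\ell\ne1}|\sigma_{j,\ell}|\to0$.
\end{enumerate}
Let $A=\diag[t_1,t_1,\dots,t_m,t_m]-M$. Then for large $n$
\[
m+\ind(A)\le\#\{k:\mu_n^k<\mu\}\le\#\{k:\mu_n^k\le\mu\}\le m+\ind^*(A).
\]
\end{proposition}

\begin{proof}
By (i), for each $h\in\cH$ there is a unique $\tilde h\in h+H_0^1(\omega)$ with $-\Delta\tilde h=\mu W\tilde h$ in $\omega$. This gives a $Q_\mu$-orthogonal decomposition
\begin{equation}\label{split}
H_0^1(\Omega)=H_0^1(\omega)\oplus\{\tilde h:h\in\cH\}.
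\end{equation}
Again by (i), on the first summand $Q_\mu$ is negative definite on a subspace of dimension $m$ and positive definite on a subspace of codimension $m$.

For the second summand, write $h=\sum_{\ell\in\Z}h_{j,\ell}(\rho/r)^{|\ell|}e^{\ii\ell\theta}$ in $\omega_j$. To obtain $\tilde h$ one multiplies the $\ell$-th term by $F_{|\ell|}(\xi)/F_{|\ell|}(\xi_j)$. Different modes are orthogonal for both the Dirichlet integral and $Q_\mu$. On integrating by parts, the $\ell$-th mode contributes $2\pi|\ell||h_{j,\ell}|^2$ to $\|h\|^2$ and $2\pi(|\ell|+\sigma_{j,|\ell|})|h_{j,\ell}|^2$ to $Q_\mu(\tilde h)$. Since $\tilde h=h$ outside $\omega$,
\[
Q_\mu(\tilde h)=\|h\|^2+2\pi\sum_{j=1}^m\sum_{\ell\in\Z}\sigma_{j,|\ell|}|h_{j,\ell}|^2.
\]
The trace inequality on $B_r$, the bound on $w_j'$ and the Poincar\'e inequality on $\Omega$ give $\sum_\ell|h_{j,\ell}|^2\le C\|h\|^2$, with $C$ independent of $n$. Also $|h_{j,1}|^2+|h_{j,-1}|^2=\frac12r^2|\nabla h(x_j)|^2$, because $w_j'(x_j)=1$. Let $E$ be the diagonal matrix with entries $\big((2\pi r^2)^{-1}+t_j\big)^{-1/2}$, each repeated twice, and put $S=ET$. Then (ii) yields
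\begin{equation}\label{rank}
Q_\mu(\tilde h)=\|h\|^2-|Sh|^2+o(1)\|h\|^2\quad\text{uniformly in }h\in\cH.
\end{equation}

By Proposition \ref{gram},
\[
I-SS^*=E(E^{-2}-TT^*)E\to EAE,
\]
and $EAE$ has the same inertia as $A$. So there is $c\in(0,1)$ such that, for large $n$, exactly $\ind(A)$ eigenvalues of $SS^*$ exceed $1+c$ and exactly $\ind^*(A)$ exceed $1-c$. The same holds for $S^*S$, which has the same non-zero eigenvalues. By \eqref{rank}, on the second summand of \eqref{split} the form $Q_\mu$ is negative definite on a subspace of dimension $\ind(A)$ and positive definite on a subspace of codimension $\ind^*(A)$. Adding the subspaces found in the two summands and applying the min-max principle, we obtain both bounds.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
For $\mu=1$, equation \eqref{ode} gives
\[
F_\ell(\xi)=1-\frac{2\xi}{\ell+1},\qquad\sigma_{j,\ell}=-\frac{4\xi_j(1-\xi_j)}{\ell+1-2\xi_j}.
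\]
For large $n$ we have $\frac12<\xi_j<1$, so no $F_\ell(\xi_j)$ vanishes. Moreover $\sigma_{j,1}=-2\xi_j\to-2$, and $\sigma_{j,\ell}=O(1-\xi_j)$ uniformly in $\ell\ne1$. This is (ii) with $t_j=0$.

Stereographic projection of $w_j/\delta_j$ turns \eqref{cap} into $-\Delta_{S^2}v=2\mu v$ on a cap of the unit sphere that contains a hemisphere. The first Dirichlet eigenvalue of a hemisphere and the second eigenvalue of the whole sphere both equal $2$. By domain monotonicity, $1$ lies between the first two Dirichlet eigenvalues of \eqref{cap}. It equals neither, since no $F_\ell(\xi_j)$ vanishes. This is (i), and Proposition \ref{count} with $A=-M$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Theorem \ref{t1} gives $\ind^*(u_n)\le3m$, which is \eqref{high}.

To prove \eqref{mid}, fix $\eta\in\R$ and choose $r$ so small that $2\pi r^2|\eta|<\min_jd_j^2$. By Lemma \ref{series}, Proposition \ref{count} applies to $\mu=1-48\pi\eta\lambda_n$, with
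\[
A=\eta D^{-2}-M=D^{-1}(\eta I-DMD)D^{-1}.
\]
Let $m<k\le3m$. If $\eta<\eta^{3m+1-k}$, then $\ind(A)\ge k-m$, so $\mu_n^k<1-48\pi\eta\lambda_n$ for large $n$. If $\eta>\eta^{3m+1-k}$, then $\ind^*(A)<k-m$, so $\mu_n^k>1-48\pi\eta\lambda_n$ for large $n$. As $\eta$ is arbitrary, \eqref{mid} follows.

For \eqref{low}, let $v>0$ be a first eigenfunction of \eqref{eigen}. Then
\[
\int_\Omega Wv=\langle u_n,v\rangle=\mu_n^1\int_\Omega Wu_nv\le\mu_n^1\,(\max u_n)\int_\Omega Wv.
\]
Since $\max u_n=\max_ju_n(x_j)=-2\log\lambda_n+O(1)$ by \eqref{rate}, this gives the lower bound. For the upper bound, let $v_j=\log(r/\max\{\rho,\delta_j\})$ in $\omega_j$ and $v_j=0$ elsewhere. Put $L_j=\log(r/\delta_j)=-\frac12\log\lambda_n+O(1)$. Then $\|v_j\|^2=2\pi L_j$, and by dominated convergence
\[
\frac1{L_j^2}\int_\Omega Wv_j^2=\int_{|y|<r/\delta_j}\frac8{(1+|y|^2)^2}\Big(1-\frac{\log^+|y|}{L_j}\Big)^2dy\to8\pi.
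\]
The $m$ functions $v_j$ have disjoint supports, so $\mu_n^m\le\max_j(1+o(1))/(4L_j)$, as required.
\end{proof}

\appendix
\section{The radial equation for $\mu$ near $1$}

\begin{lemma}\label{series}
If $2\pi r^2|\eta|<\min_jd_j^2$, then $\mu=1-48\pi\eta\lambda_n$ satisfies (i) and (ii) of Proposition \ref{count} with $t_j=\eta/d_j^2$.
\end{lemma}

\begin{proof}
Fix $j$ and put $\varepsilon=1-\xi_j$. By \eqref{rate}, $\varepsilon=(8d_j^2/r^2+o(1))\lambda_n$. Consider \eqref{ode} with any parameter $1+\tau$ in place of $\mu$, where $|\tau|\le48\pi|\eta|\lambda_n$. The assumption on $r$ keeps $|\tau|/(3\varepsilon)$ below a constant smaller than $1$ for large $n$. All estimates that follow are uniform in $\tau$ and $\ell$.

The coefficients of $F_\ell=\sum_{\nu\ge0}b_\nu\xi^\nu$ satisfy
\[
b_0=1,\qquad b_{\nu+1}=\frac{(\nu-1)(\nu+2)-2\tau}{(\nu+1)(\nu+\ell+1)}\,b_\nu.
\]
Hence $b_1=-2(1+\tau)/(\ell+1)$. Since $\sum_{i\ge2}1/((i-1)(i+2))<\infty$, we have, uniformly in $\nu\ge2$,
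\[
b_\nu=\frac{2\tau(1+O(\tau))}{(\ell+1)(\ell+2)}\prod_{i=2}^{\nu-1}\frac{(i-1)(i+2)}{(i+1)(i+\ell+1)}.
\]
The product is non-increasing in $\ell$. It equals $\frac{2(\nu+1)}{3\nu(\nu-1)}$ for $\ell=0$ and $\frac2{\nu(\nu-1)}$ for $\ell=1$. In particular $|b_\nu|\le C\varepsilon/\nu$ for $\nu\ge2$, and so
\[
F_\ell(\xi_j)=\frac{\ell-1}{\ell+1}+O(\varepsilon|\log\varepsilon|),\qquad F_\ell'(\xi_j)=O(1).
\]
For $\ell\ne1$ this shows that $F_\ell(\xi_j)\ne0$ and $\sigma_{j,\ell}=O(\varepsilon)$.

For $\ell=1$ we have $b_\nu=\frac{2\tau(1+O(\tau))}{3\nu(\nu-1)}$, and $\sum_{\nu\ge2}\xi_j^\nu/(\nu(\nu-1))\to1$. Therefore
\[
F_1(\xi_j)=1-(1+\tau)(1-\varepsilon)+\frac{2\tau}3+o(\varepsilon)=\varepsilon-\frac\tau3+o(\varepsilon)>0,
\]
while $F_1'(\xi_j)=-1+O(\varepsilon|\log\varepsilon|)$.

We have shown that \eqref{cap} has no Dirichlet eigenvalue in the closed interval with endpoints $1$ and $\mu$. So (i) follows from the case $\mu=1$, checked in the proof of Theorem \ref{t1}. Finally, for $\tau=-48\pi\eta\lambda_n$ we have $-\tau/(3\varepsilon)\to2\pi r^2\eta/d_j^2$. Thus $\sigma_{j,1}\to-2/(1+2\pi r^2\eta/d_j^2)$, which completes (ii).
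\end{proof}

\end{document}
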